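\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gd}{\mathfrak d}
\newcommand{\SL}{{\rm SL}(2,\Z)}
\newcommand{\ol}{\overline}

\begin{document}
\title{Polynomials and quotients of theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We answer two questions of Mumford on the theta constants with rational
characteristics. Every cusp form of weight at least $3$ on a congruence
subgroup is a polynomial in these constants. For $n$ squarefree, the function
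$\theta(n\tau)$ is the quotient of a quadratic form by a linear form in these
constants if and only if $n$ is an idoneal number and $n\not\equiv 5$ mod $8$.
The proofs use Eisenstein series and weight one forms with complex
multiplication.
\end{abstract}

\section{The theta constants}

Products of theta constants are the oldest source of modular forms, and one
would like to know which forms they produce. In weight at least $3$ the answer
turns out to be uniform. In weight $1$ it is arithmetic, and it brings in the
idoneal numbers of Euler.

\subsection{Introduction}

For $\tau$ in the upper half plane and $m$ in $\Q$, we write
$q^m=e^{i\pi m\tau}$. The theta constants are the functions
$$
\theta_{a,b}(\tau)=\sum_{x\in a+\Z}e^{2i\pi bx}\,q^{x^2},
\qquad a,b\in\Q .
$$
We set $\theta=\theta_{0,0}$. We denote by $T_d$ the complex vector space
spanned by the products of $d$ theta constants, all taken at the same point
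$\tau$. Its elements are modular forms of weight $d/2$.

The first chapter of Mumford's book \cite{Mum83} ends with a short list of open
questions. We deal here with the first and the third.
\medskip

\noindent
{\bf (I)} Which modular forms are polynomials in the theta constants?
In particular, does $T_{2k}$ contain all the cusp forms of weight $k\geq 3$?
\smallskip

\noindent
{\bf (III)} Can one write $\theta_{a,b}(n\tau)$ in terms of the theta constants
at $\tau$, for instance as the quotient of an element of $T_2$ by an element of
$T_1$?
\medskip

Theorem \ref{thmpol} describes $T_d$ for all $d\geq 6$. The only constraint is
a congruence condition at the cusps, so that the answer for cusp forms is yes.

Theorem \ref{thmquo} shows that the shape proposed in (III) is available for
all $a,b$ only when $n$ is a square. It also determines the integers $n$ for
which this shape is available for $\theta(n\tau)$. A quotient of an element of
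$T_6$ by an element of $T_5$ is always available.

\subsection{Comments}

\hspace*{1.5em}$\star$
Igusa proved in \cite{Igu64} that rings of modular forms are obtained from
rings of theta constants by integral closure. Question (I) asks what this
closure adds. For Mumford's second question, on derivatives of theta functions,
see \cite{Zem19}.

$\star$
Question (I) is a basis problem, as in \cite{Wal79}, in which the quadratic
form is a sum of squares and all congruence conditions are allowed. For cusp
forms it amounts to the injectivity of a theta lift, and this part of Theorem
\ref{thmpol} can also be approached through the work of Rallis \cite{Ral84} and
its later extensions \cite{GQT14}. Our proof is direct. It uses the Rankin
integral against a theta series and an Eisenstein series which was introduced
by Shimura in \cite{Shi73,Shi75}. The Rankin method gives a similar generation
theorem for Eisenstein series of weight one, see \cite{KM12}.

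$\star$
Question (III) leads to weight one forms that are theta series for two
different imaginary quadratic fields. Such forms go back to Hecke \cite{Hec27},
and we recognize them by their Galois representation, as in \cite{Ser77}.
We are not aware of earlier work relating this question to idoneal numbers.

\subsection{Theta series and modular forms}

A {\it test function} on a finite dimensional $\Q$-vector space $V$ is a linear
combination of indicator functions of cosets of lattices. A {\it quadratic
space} will always be such a space $V$ endowed with a positive definite
rational quadratic form $Q$. We denote by $T(V)$ the space of the theta series
$$
\theta_\varphi=\sum_{x\in V}\varphi(x)\,q^{Q(x)},
\qquad \varphi \mbox{ a test function.}
$$
The space $T(V\perp V')$ is spanned by the products of elements of $T(V)$ and
$T(V')$. The functions $e^{2i\pi bx}{\bf 1}_{a+\Z}(x)$ span the test functions
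on $\Q$. Therefore
\begin{equation}
\label{eqntd}
T_d=T(\Q^d)\quad\mbox{for the form}\quad x_1^2+\cdots+x_d^2 .
\end{equation}
In particular $T_d$ is stable under $\tau\mapsto r^2\tau$ for $r$ in $\Q^*$.

In weight $d/2$, for
$\sigma=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta
\end{smallmatrix}\right)$ in $\SL$, we set
$f|\sigma(\tau)=(\sqrt{\gamma\tau+\delta})^{-d}f(\sigma\tau)$, with the
principal square root. Let $N$ be a multiple of $4$. A holomorphic function $f$
is a {\it modular form of weight $d/2$ and level $N$} if $f/\theta^d$ is
invariant under the principal congruence subgroup $\Gamma(N)$ and if every
$f|\sigma$ is bounded when ${\rm Im}\,\tau\to\infty$. For $d$ even this is the
usual notion. Each $f|\sigma$ is then a series in rational powers of $q$, whose
constant term will be denoted by $c_0(f|\sigma)$. Up to roots of unity there
are only finitely many forms $f|\sigma$.

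Let $M_d$ be the space of modular forms of weight $d/2$ and arbitrary level,
and let $S_d$ be the subspace of cusp forms. It is classical that
$T(V)\subset M_d$ for $d=\dim V$, and that the spaces $T(V)$, $M_d$ and $S_d$
are stable under $f\mapsto f|\sigma$, see \cite[\S 2]{Shi73}.

\subsection{First examples}
\label{secexa}

\hspace*{1.5em}$\star$
By \eqref{eqntd}, every exponent that occurs in an element of $T_2$ is a sum of
two rational squares. This will be our only obstruction in Question (III).

$\star$
The bound $k\geq3$ in Question (I) cannot be replaced by $k\geq 2$. Indeed, by
Jacobi's four square formula, the coefficient of $q^{2\cdot16^j}$ in an element
of $T_4$ is a bounded function of $j$. In the weight $2$ newform
$\eta(\tau)^2\eta(11\tau)^2$, whose Hecke eigenvalue at $2$ is $-2$, this
coefficient is $(-4)^j$.

$\star$
Jacobi's product formulas give the classical identity
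$$
\theta(8\tau)\,\sum_{x\;\rm odd}(-1)^{\frac{x^2-1}{8}}q^{x^2}
\;=\;\sum_{x\;\rm odd}q^{x^2}\;\sum_{y\in\Z}(-1)^yq^{16y^2}.
$$
Hence $\theta(8\tau)$ and $\theta(2\tau)$ do have the shape proposed in
Question (III).

\section{Polynomials and quotients}

\subsection{Polynomials in theta constants}

We need a reference form that vanishes at no cusp. We choose
$$
\vartheta:=\theta_{0,0}+2\,\theta_{0,1/2}\in T_1 .
$$
Up to roots of unity, $\SL$ permutes the three forms $\theta_{0,0}$,
$\theta_{0,1/2}$, $\theta_{1/2,0}$, whose constant terms are $1$, $1$, $0$.
Hence $c_0(\vartheta|\sigma)$ is never zero. For $f$ in $M_d$, the function
$f/\vartheta^d$ thus has a finite value
$c_0(f|\sigma)/c_0(\vartheta|\sigma)^d$ at each cusp
$\sigma\infty\in\PP^1(\Q)$. We say that two cusps are {\it congruent modulo
$N$} if they have the same image in $\PP^1(\Z/N\Z)$.

\begin{Thm}
\label{thmpol}
Let $d\geq 6$ and $f\in M_d$. The following are equivalent.\\
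$(i)$ The form $f$ is a homogeneous polynomial of degree $d$ in the theta
constants.\\
$(ii)$ There exists $N\geq1$ such that $f/\vartheta^d$ takes the same value at
any two cusps that are congruent modulo $N$.

In particular, every cusp form of integral or half-integral weight $k\geq3$
belongs to $T_{2k}$.
\end{Thm}

Condition $(ii)$ is not automatic, because cusps that are congruent modulo $N$
need not be equivalent under $\Gamma(N)$. See Remark \ref{remeis}.

\begin{Cor}
\label{corpol}
For all $a,b$ in $\Q$ and $n\geq1$, the function $\theta_{a,b}(n\tau)$ is the
quotient of an element of $T_6$ by
$\theta_{0,0}^3\,\theta_{0,1/2}\,\theta_{1/2,0}$.
\end{Cor}

\begin{proof}
The product of these two functions is a cusp form of weight $3$.
\end{proof}

\subsection{Quotients of a quadratic form by a linear form}

We call {\it simple quotient} a function $F/\ell$ with $F\in T_2$,
$\ell\in T_1$ and $\ell\neq0$. An integer $n\geq1$ is {\it idoneal} if every
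element of the class group of the order $\Z[\sqrt{-n}]$ has order at most $2$.

\begin{Thm}
\label{thmquo}
Let $n\geq 1$ be an integer and let $n_0$ be its squarefree part.\\
$(a)$ The function $\theta(n\tau)$ is a simple quotient if and only if $n_0$ is
idoneal and $n_0\not\equiv5$ {\rm mod} $8$.\\
$(b)$ The functions $\theta_{a,b}(n\tau)$, for $a,b$ in $\Q$, are all simple
quotients if and only if $n$ is a square.
\end{Thm}

\begin{Rem}
In Euler's list of $65$ idoneal numbers, the following $26$ are squarefree and
not congruent to $5$ mod $8$:
\begin{center}
$1$, $2$, $3$, $6$, $7$, $10$, $15$, $22$, $30$, $33$, $42$, $57$, $58$, $70$,
$78$,\\
$102$, $105$, $130$, $177$, $190$, $210$, $273$, $330$, $345$, $385$, $462$.
\end{center}
By a theorem of Weinberger \cite{Wei73}, see also \cite{Kan11}, Euler's list
misses at most one squarefree idoneal number. Hence at most one more value of
$n_0$ can occur in $(a)$. The first function $\theta(n\tau)$ which is not a
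simple quotient is $\theta(5\tau)$.
\end{Rem}

\section{Theta series and Eisenstein series}

This section is devoted to Theorem \ref{thmpol}.

\subsection{Main result}

Sums of squares play no special role in the proof, and we work with an
arbitrary quadratic space.

\begin{Prop}
\label{propol}
Let $V$ be a quadratic space of dimension $d$.\\
$(a)$ Assume $d\geq5$. For every $F\in T(V)$ and every function $h$ on
$\PP^1(\Z/N\Z)$, there exists $F'\in T(V)$ such that
\begin{equation}
\label{eqnloc}
c_0(F'|\sigma)=h(\sigma\infty)\,c_0(F|\sigma)
\quad\mbox{for all $\sigma$ in $\SL$.}
\end{equation}
$(b)$ Assume $d\geq6$. Then $T(V)$ contains $S_d$.
\end{Prop}

To prove $(b)$, we will use $(a)$ to build theta series whose Petersson product
with a given cusp form is nearly proportional to a single Fourier coefficient.

\subsection{Preliminary formulas}

We need three classical formulas. For the first one, we fix a positive rational
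number $t$ and an integer $N\geq1$, and we set
\begin{equation}
\label{eqnlj}
\ell_j=\sum_{x\in j+N\Z}q^{tx^2}\qquad\mbox{for $j$ in $\Z/N\Z$.}
\end{equation}

\begin{Lem}
\label{lemtra}
{\bf Transformation formula.}
There exists a multiple $N'$ of $N$ with the following property. If
$\sigma\in\SL$ is diagonal modulo $N'$, with upper left entry $\alpha$, then
$$
\ell_j|\sigma=\varepsilon(\sigma)\,\ell_{\alpha j},
$$
where $\varepsilon(\sigma)$ is a root of unity which does not depend on $j$.
\end{Lem}

\begin{proof}
When $t$ is an integer, this is a special case of \cite[Prop.~2.1]{Shi73}, with
$N'=2tN^2$. When $t$ has denominator $t_2$, we apply this case at the point
$\tau/t_2$ to the matrix
$\left(\begin{smallmatrix}\alpha&\beta/t_2\\ t_2\gamma&\delta
\end{smallmatrix}\right)$.
\end{proof}

Note that the cusps congruent to $\infty$ modulo $N'$ are exactly the cusps
$\sigma\infty$ with $\sigma$ diagonal modulo $N'$.

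Let now $F\in M_d$ with $d\geq5$. For each cusp $r=\sigma\infty$, let $F_r$ be
the function such that $F_r|\sigma$ is the constant $c_0(F|\sigma)$. It depends
only on $r$. Since the weight is larger than $2$, the Eisenstein series
$$
E_F:=\sum_{r\in\PP^1(\Q)}F_r
$$
converges absolutely. It is the unique element of $M_d$ which has the same
constant terms as $F$ and is orthogonal to the cusp forms. Here and below, the
Petersson product $\langle\,,\rangle$ is divided by the volume of the modular
curve, so that it does not depend on the level.

\begin{Lem}
\label{lemsie}
{\bf Siegel formula.}
If $\dim V\geq5$ and $F\in T(V)$, then $E_F\in T(V)$.
\end{Lem}

\begin{proof}
We may assume that $F$ is the theta series of a coset of a lattice. Then $E_F$
is the weighted average of the theta series of the lattice cosets of $V$ that
lie in the same genus. This is Siegel's theorem \cite{Sie35}. For the version
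with congruence conditions, see \cite{vdB49} or \cite{Wei65}.
\end{proof}

\begin{Lem}
\label{lemunf}
{\bf Unfolding formula.}
Let $d\geq6$ and $k=d/2$. Let $f\in S_d$, $\ell\in M_1$, and let
$E\in M_{d-1}$ be an Eisenstein series as above, all three of level $N$. Write
$f|\sigma=\sum a_\sigma(m)q^m$ and $\ell|\sigma=\sum b_\sigma(m)q^m$. Then
$\langle f,\ell E\rangle$ is a positive multiple of
$$
\sum_\sigma\;\ol{c_0(E|\sigma)}\;
\sum_{m>0}a_\sigma(m)\,\ol{b_\sigma(m)}\;m^{1-k},
$$
provided that the inner series converge absolutely. Here $\sigma\infty$ runs
over the classes modulo $\Gamma(N)$ of the cusps where $E$ does not vanish, and
each term depends only on this class.
\end{Lem}

\begin{proof}
Write $\tau=x+iy$. The group $\Gamma(N)$ permutes the functions
$f\,\ol{\ell E_r}\,y^k$ as it permutes the cusps $r$. At each cusp, $f$ decays
exponentially while $\sum_r|E_r|$ grows at most polynomially. We may therefore
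unfold the integral. The orbit of $\sigma\infty$ contributes
$$
\ol{c_0(E|\sigma)}\int_0^\infty\!\!\int_0^N
(f|\sigma)\,\ol{(\ell|\sigma)}\;y^{k-2}\,dx\,dy .
$$
This integral is equal to
$N\,\Gamma(k-1)\sum a_\sigma(m)\ol{b_\sigma(m)}(2\pi m)^{1-k}$.
\end{proof}

\subsection{The condition at the cusps}

\begin{proof}[Proof of Proposition \ref{propol}.$(a)$]
For $F$ in $M_d$ and $r$ in $\Q$, we set
$$
F[r]:=\lim_{y\to0^+}y^{d/2}F(r+iy).
$$
When $r=\sigma\infty$, this is $c_0(F|\sigma)$ times a non-zero constant that
does not depend on $F$. Since $\infty$ is equivalent to a finite cusp under
every congruence subgroup, it is enough to find $F'$ with $F'[r]=h(r)F[r]$ for
all $r$ in $\Q$.

Let $\mathbb A_f$ be the ring of finite adeles. The test functions on $V$ are
the restrictions of the locally constant compactly supported functions on
$V\otimes\mathbb A_f$. The character $x\mapsto e^{i\pi x}$ of $\Q$ extends to a
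character $\psi=\prod\psi_p$ of $\mathbb A_f$, with all the $\psi_p$
non-trivial. The function $\varphi(x)\psi(rQ(x))$ is again a test function, and
$\theta_\varphi[r]$ is its mean density. Hence, for a suitable Haar measure,
$$
\theta_\varphi[r]=\int_{V\otimes\mathbb A_f}\varphi(x)\,\psi(rQ(x))\,dx .
$$
By linearity we may assume that $F=\theta_\varphi$ with
$\varphi=\otimes\varphi_p$, and that $h=\prod_{p|N}h_p$ with $h_p$ locally
constant on $\PP^1(\Q_p)$. The integral is then the product of the local
integrals
$$
I_p(r)=\int_{V\otimes\Q_p}\varphi_p(x)\,\psi_p(rQ(x))\,dx .
$$
For each $p$ dividing $N$, we have to change $\varphi_p$ in such a way that
$I_p(r)$ gets multiplied by $h_p(r)$.

Since $d\geq5$, the form $Q$ is isotropic over $\Q_p$. We write it as
$uv+Q_0(z)$, with $u,v$ in $\Q_p$ and $z$ in $\Q_p^{d-2}$. The partial Fourier
transform
$$
\Phi(u,w,z):=\int\varphi_p(u,v,z)\,\psi_p(vw)\,dv
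$$
is a bijection of the space of locally constant compactly supported functions,
and
$$
I_p(r)=\iint\Phi(u,ru,z)\,\psi_p(rQ_0(z))\,du\,dz .
$$
If we replace $\Phi(u,w,z)$ by $\Phi(pu,pw,z)$, this integral is multiplied by
$p$. Therefore the function
$$
\Phi'(u,w,z):=\frac{\Phi(pu,pw,z)-\Phi(u,w,z)}{p-1}
$$
gives the same integrals as $\Phi$. Moreover $\Phi'$ vanishes when $(u,w)$ is
near $(0,0)$. The function $h_p(w/u)\,\Phi'(u,w,z)$ is thus locally constant
and compactly supported, and it gives the integrals $h_p(r)I_p(r)$.
\end{proof}

\subsection{Isolating a Fourier coefficient}

\begin{Lem}
\label{lemort}
Let $V$ be a quadratic space of dimension $d\geq6$. A cusp form $f\in S_d$
which is orthogonal to $T(V)$ is zero.
\end{Lem}

\begin{proof}
We set $k=d/2$, $f=\sum a(m)q^m$ and $f|\sigma=\sum a_\sigma(m)q^m$. We fix a
rational number $t>0$, and we will prove that $a(t)=0$.

By Hecke's bound, one has $a_\sigma(m)=O(m^{k/2})$. When $k=3$, Rankin's bound
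\cite{Ran39} gives $a_\sigma(m)=O(m^{3/2-1/5})$. In both cases, for $x$ a
positive integer,
\begin{equation}
\label{eqnmaj}
A(x):=\max_\sigma\,|a_\sigma(tx^2)|\,(tx^2)^{1-k}=O(x^{-7/5}).
\end{equation}

By the Hasse--Minkowski theorem, $Q$ represents $t$. Hence $V=\Q e\perp V'$,
with $Q(e)=t$ and $\dim V'\geq5$. Let $F\in T(V')$ be the theta series of a
lattice of $V'$. One has $c_0(F)=1$, and we set $B:=\max_\sigma|c_0(F|\sigma)|$.
Let $N_0$ be a common level for $f$, $F$ and $\theta(t\tau)$.

Let $N$ be any multiple of $N_0$. Let $\ell_j$ be given by \eqref{eqnlj} and
$N'$ by Lemma \ref{lemtra}. Since $\sum_j\ell_j=\theta(t\tau)$, this lemma shows
that $\ell_1/\theta(t\tau)$ is invariant under the matrices $\sigma$ that are
diagonal modulo $N'$ and satisfy $\alpha\equiv1$ mod $N$. These matrices belong
to $\Gamma(N_0)$. Writing $\theta|\sigma=\zeta\theta$ with $|\zeta|=1$, we get,
for such a matrix,
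\begin{equation}
\label{eqnzet}
f|\sigma=\zeta^df,\qquad \ell_1|\sigma=\zeta\,\ell_1,\qquad
F|\sigma=\zeta^{d-1}F .
\end{equation}
In particular $\ell_1$ has level $N'$.

We now introduce the partial Eisenstein series
$$
E:=\sum_{r\equiv\infty\;{\rm mod}\;N'}F_r ,
$$
which has level $N'$. It is equal to $E_{F'}$, where $F'$ is given by
Proposition \ref{propol}.$(a)$ with $h$ the indicator function of $\infty$. By
the Siegel formula, $E$ belongs to $T(V')$. Hence $\ell_1E$ belongs to $T(V)$,
and $\langle f,\ell_1E\rangle=0$.

For each $\alpha$ in $(\Z/N'\Z)^*$, we choose $\sigma_\alpha$ in $\SL$
congruent to ${\rm diag}(\alpha,\alpha^{-1})$ modulo $N'$. The cusps
$\sigma_\alpha\infty$ represent the $\Gamma(N')$-classes of cusps congruent to
$\infty$, each class being obtained twice, for $\alpha$ and $-\alpha$. The
unfolding formula and the transformation formula give $\sum_\alpha z_\alpha=0$,
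where
$$
z_\alpha=z_{-\alpha}=
\ol{c_0(F|\sigma_\alpha)\,\varepsilon(\sigma_\alpha)}
\sum_{x\in\alpha+N\Z}a_{\sigma_\alpha}(tx^2)\,(tx^2)^{1-k}.
$$
These series converge absolutely by \eqref{eqnmaj}. When $\alpha\equiv1$ mod
$N$, the roots of unity in \eqref{eqnzet} cancel, and
$$
z_\alpha=\sum_{x\in1+N\Z}a(tx^2)\,(tx^2)^{1-k}.
$$
All the elements of $(\Z/N\Z)^*$ have the same number of lifts $\alpha$.
Separating the terms with $x=\pm1$ from the others, we obtain
$$
|a(t)|\,t^{1-k}\;\leq\;B\sum_{x>1,\ \gcd(x,N)=1}A(x).
$$
Neither $A$ nor $B$ depends on $N$. We choose $N=j!$ with $j$ large, so that
only integers $x>j$ occur in this sum. By \eqref{eqnmaj} the sum tends to $0$
when $j\to\infty$. Hence $a(t)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propol}.$(b)$]
Let $S$ be the finite dimensional space of cusp forms of weight $d/2$ and level
$N$, and let $f\in S$ be orthogonal to $S\cap T(V)$. We have to show that $f=0$.

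Let $F\in T(V)$. By the Siegel formula, the cusp form $G=F-E_F$ belongs to
$T(V)$. So do the finitely many forms
$\theta^d\cdot\big((G/\theta^d)\circ\sigma\big)$ with $\sigma$ in $\Gamma(N)$,
since they are multiples of the forms $G|\sigma$. Their average $G'$ lies in
$S\cap T(V)$. Therefore
$\langle f,F\rangle=\langle f,G\rangle=\langle f,G'\rangle=0$, and Lemma
\ref{lemort} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpol}]
$(i)\Rightarrow(ii)$. It is enough to consider a function $\ell/\vartheta$ with
$\ell$ in $T_1$. Up to roots of unity, the forms $\ell|\sigma$ and
$\vartheta|\sigma$ are finite in number. They are thus all linear combinations
of the series \eqref{eqnlj}, for a single pair $(t,N)$ with $t$ a square. Among
these series, only $\ell_0$ has a constant term. By Lemma \ref{lemtra}, a
matrix $\sigma'$ which is diagonal modulo $N'$ multiplies the constant terms of
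all these forms by the same number $\varepsilon(\sigma')$. Hence
$\ell/\vartheta$ takes the same value at $\sigma\infty$ and at
$\sigma\sigma'\infty$. Any two cusps that are congruent modulo $N'$ can be
written in this way.

$(ii)\Rightarrow(i)$. The values of $f/\vartheta^d$ at the cusps define a
function $h$ on $\PP^1(\Z/N\Z)$. We apply Proposition \ref{propol}.$(a)$ to
$F=\vartheta^d$. We get $F'\in T_d$ such that $f-F'$ is a cusp form, and this
cusp form belongs to $T_d$ by Proposition \ref{propol}.$(b)$.
\end{proof}

\begin{Rem}
\label{remeis}
The weight $4$ form $G=\sum(u\tau+v)^{-4}$, where $(u,v)\equiv(0,1)$ mod $5$,
does not belong to $T_8$. Indeed, if $\sigma$ is diagonal modulo a sufficiently
divisible integer, then $|c_0(\vartheta|\sigma)|=3$, while
$c_0(G|\sigma)=\sum_{v\equiv\delta\,(5)}v^{-4}$ is larger than $1$ for
$\delta\equiv1$ and smaller than $1$ for $\delta\equiv2$ mod $5$.
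\end{Rem}

\section{Theta series and complex multiplication}

We turn to Theorem \ref{thmquo}. From now on $n>1$ is a squarefree integer,
$K=\Q(\sqrt{-n})$, $\OO_K$ is the ring of integers of $K$, and $\chi_4$ is the
non-trivial character modulo $4$.

\subsection{Main results}

For $\ell$ in $T_1$, the product $\ell(\tau)\theta_{a,b}(n\tau)$ is a theta
series for the norm form of $K$. We want to know when it is also a theta series
for the norm form of $\Q(i)$. The first proposition gives an explicit
denominator.

\begin{Prop}
\label{proyes}
Assume that $n$ is idoneal and $n\not\equiv5$ {\rm mod} $8$. Let $\Delta$ be
the discriminant of the real field $\Q(\sqrt n)$ and $\chi$ its quadratic
character. Then
$$
\theta(\Delta\tau)\,\sum_{X\in\Z}\chi(X)\,q^{X^2}\quad\mbox{belongs to $T_2$.}
$$
\end{Prop}

The second one rules out all denominators.

\begin{Prop}
\label{prono}
Assume that one of the following holds.\\
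$(A)$ $a=0$ and $n$ is not idoneal.\\
$(B)$ $a=0$ and $n\equiv5$ {\rm mod} $8$.\\
$(C)$ $a=1/p_0$, where $p_0\geq13$ is a prime which is inert in $K$.\\
Then, for every non-zero $\ell\in T_1$, the product
$\ell(\tau)\,\theta_{a,0}(n\tau)$ has a non-zero coefficient at an exponent
which is not a sum of two rational squares.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thmquo}]
Since $T_1$ and $T_2$ are stable under $\tau\mapsto r^2\tau$, we may assume
that $n$ is squarefree. The case $n=1$ is clear. For $n>1$, one has $\Delta=n$
or $4n$, and the series $\sum\chi(X)q^{X^2}$ is non-zero because $\chi$ is
even. Point $(a)$ thus follows from Proposition \ref{proyes} and from Cases
$(A)$ and $(B)$. Point $(b)$ follows from Case $(C)$.
\end{proof}

\subsection{Constructing the quotient}

The congruence condition on $n$ enters through the following computation.

\begin{Lem}
\label{lemsig}
Assume that $n\not\equiv5$ {\rm mod} $8$. Let $p\nmid2\Delta$ be a prime such
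that $p^2=X^2+\Delta Y^2$, with $X,Y$ integers and $p\nmid X$. Then
$\chi(Xp)=\chi_4(p)$.
\end{Lem}

\begin{proof}
If $X$ is odd, the positive integers $(p\pm X)/2$ are coprime, and their product
is $n$ times a square. Hence
\begin{equation}
\label{eqnrs}
p=ru^2+sv^2\quad\mbox{and}\quad X=ru^2-sv^2,\quad\mbox{with $rs=n$, $r,s>0$.}
\end{equation}
If $X$ is even, which forces $\Delta=n\equiv1$ mod $8$, we get in the same way
$p+X=ru^2$ and $p-X=sv^2$, with $rs=n$ and $u$, $v$ odd. Changing the sign of
$X$ exchanges $r$ and $s$, so that we may assume $r$ odd. In both cases
$X\equiv-p$ mod $r$ and $X\equiv p$ mod $s$. Denoting by $n'$ the odd part of
$n$, we deduce the value of the Jacobi symbol
$$
\Big(\frac{Xp}{n'}\Big)=\Big(\frac{-1}{r}\Big)=\chi_4(r).
$$

$\star$ When $n\equiv1$ mod $8$, one has $\chi=(\frac{\cdot}{n})$ and
$r\equiv s$ mod $8$. If $X$ is odd, $u$ and $v$ have opposite parity. If $X$ is
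even, $2p\equiv r+s$ mod $8$. In both cases $p\equiv r$ mod $4$, as required.

$\star$ When $n\equiv3$ mod $4$, one has $\chi=\chi_4\,(\frac{\cdot}{n})$ and
$s\equiv-r$ mod $4$. By \eqref{eqnrs}, $X\equiv r$ mod $4$. Hence
$\chi(Xp)=\chi_4(rp)\chi_4(r)=\chi_4(p)$.

$\star$ When $n$ is even, $\chi$ is the product of $(\frac{\cdot}{n'})$ by a
character of conductor $8$. In \eqref{eqnrs}, $u$ is odd and $s\equiv2$ mod
$4$, so that $Xp\equiv1+4v$ mod $8$ and $p\equiv r+2v$ mod $4$. Hence
$\chi(Xp)=(-1)^v\chi_4(r)=\chi_4(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proyes}]
We first note that $\Delta$ is idoneal. Indeed, when $\Delta=4n$, the passage
from $\Z[\sqrt{-n}]$ to $\Z[\sqrt{-4n}]$ doubles both the class number and the
number of classes of order at most $2$, see
\cite[Prop.~3.11 and Cor.~7.28]{Cox89}.

Let $\OO=\Z[\sqrt{-\Delta}]$. Its conductor $c$ divides $\Delta$. Let $I$ be
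the group of fractional ideals of $K$ prime to $\Delta$, and let $P$ be the
subgroup generated by the elements $\alpha=X+Y\sqrt{-\Delta}$ of $\OO$ with
$\gcd(X,\Delta)=1$. By \cite[\S 7]{Cox89}, the quotient $I/P$ is the class
group of $\OO$, and an integral ideal in $P$ has exactly two generators
$\pm\alpha$ in $\OO$. The map $\alpha\mapsto X$ mod $\Delta$ is a ring
morphism and $\chi$ is even. Hence $(\alpha)\mapsto\chi(X)$ is a character of
$P$. Letting $\xi$ run over its extensions to $I$, we get
$$
\sum_{X,Y\in\Z}\chi(X)\,q^{X^2+\Delta Y^2}=\frac{2}{[I:P]}\sum_\xi f_\xi,
\quad\mbox{where}\quad
f_\xi:=\sum_{\mathfrak a\in I,\ \mathfrak a\subset\OO_K}
\xi(\mathfrak a)\,q^{N\mathfrak a}.
$$
It is enough to prove that each $f_\xi$ belongs to $T_2$.

The character $\xi$ is a ray class character modulo $c\Delta$. We view it as a
Galois character, and we let $\rho$ be the two-dimensional representation of
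${\rm Gal}(\ol\Q/\Q)$ that it induces. Let $p\nmid\Delta$ be a prime with
$p\equiv3$ mod $4$. We claim that the trace of $\rho({\rm Frob}_p)$ is zero.
This is clear if $p$ is inert in $K$. If $(p)=\gp\ol\gp$, then, since $\Delta$
is idoneal, $\gp^2$ has a generator $X+Y\sqrt{-\Delta}$ in $\OO$, and
$p\nmid X$ because $\gp\neq\ol\gp$. Lemma \ref{lemsig} gives
$$
\xi(\gp)/\xi(\ol\gp)=\xi(\gp^2)/\xi((p))=\chi(Xp)=-1,
$$
which proves the claim.

By the Chebotarev theorem, $\rho$ is isomorphic to $\rho\otimes\chi_4$. An
invertible intertwining operator commutes with the Galois group of $\Q(i)$ and
anticommutes with the other elements. These elements therefore exchange its two
eigenlines, and $\rho$ is induced from a primitive ray class character $\xi'$
of $\Q(i)$. The Euler factors of $L(s,\xi)$ and $L(s,\xi')$ above each rational
prime are then equal. Keeping only the primes that do not divide $\Delta$, we
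obtain
$$
f_\xi=\frac14\sum_{\beta\in\Z[i]}\xi'((\beta))\,q^{|\beta|^2},
$$
where $\xi'((\beta))$ is taken to be $0$ unless $\beta$ is prime to $\Delta$
and to the conductor of $\xi'$. This coefficient is a periodic function of
$\beta$. Hence $f_\xi$ belongs to $T_2$.
\end{proof}

\subsection{A coefficient with two large prime factors}
\label{seccoe}

We begin the proof of Proposition \ref{prono}. We write
$\ell=\sum\varphi(x)q^{x^2}$ with $\varphi$ an even test function, and we fix
$x_0\neq0$ such that $\varphi(x_0)\neq0$. Let $D$ be the least common
denominator of $x_0$ and $a$, and let $X_0=Dx_0$. Let $M$ be a multiple of
$4nD$ such that the function $X\mapsto\varphi(X/D)$ has period $M/2$ on $\Z$.

We set $R=\Z[\sqrt{-n}]$, and we call an element $X+Y\sqrt{-n}$ of $R$
{\it admissible} if $Y\equiv Da$ mod $D$. For $m$ a positive integer, the
coefficient of $q^{m/D^2}$ in $\ell(\tau)\theta_{a,0}(n\tau)$ is
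\begin{equation}
\label{eqncoe}
C(m)=\sum\varphi(X/D),
\end{equation}
the sum being over the admissible elements $X+Y\sqrt{-n}$ of norm $m$. Indeed,
a rational number $X$ with $X^2=m-nY^2$ is an integer. We are looking for an
integer $m$ for which this sum has very few terms.

There exists an admissible element $\alpha_0=X_0+Y_0\sqrt{-n}$ whose norm is
not divisible by any prime $p$ with $p\mid M$ and $p\nmid n$. When $p\nmid D$,
we ensure this by choosing $Y_0$ modulo $p$. When $p\mid D$, it holds for all
admissible $Y_0$: the integers $X_0$ and $Da$ are not both divisible by $p$,
and either $p$ divides $Da$ or $p$ is the inert prime $p_0$.

\begin{Lem}
\label{lemapp}
Let $\beta_0\in R$ be non-zero, with $(\beta_0)=\gd\mathfrak b$, where $\gd$ is
a product of ramified primes and $\mathfrak b$ is prime to $M$. Let
$\mathfrak c$ be an ideal of $\OO_K$ prime to $M$. Then there are infinitely
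many primes $\gp$ of degree one such that $\gd\,\mathfrak c\,\gp$ has a
generator in $\beta_0+MR$.
\end{Lem}

\begin{proof}
The ray class of $\mathfrak b\mathfrak c^{-1}$ modulo $2M$ contains infinitely
many primes $\gp$ of degree one. We write
$\mathfrak c\,\gp=\lambda\mathfrak b$ with $\lambda\equiv1$ mod$^*$ $2M$. The
element $\lambda\beta_0$ is integral, and it is congruent to $\beta_0$ modulo
$2M\OO_K\subset MR$.
\end{proof}

Suppose that we have chosen a prime $\gp_2$ of degree one, whose norm $p_2$ is
prime to $M$ and satisfies $p_2\equiv3$ mod $4$. Lemma \ref{lemapp} gives an
element $\alpha$ with
\begin{equation}
\label{eqnalp}
\alpha\in\alpha_0+MR\quad\mbox{and}\quad(\alpha)=\gd\,\gp_1\gp_2,
\end{equation}
where $\gd$ is a product of ramified primes and $\gp_1$ is a prime of degree
one that does not divide $Mp_2$. Let $m$ be the norm of $\alpha$. Since $p_2$
divides $m$ exactly once, $m/D^2$ is not a sum of two rational squares.

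There are four ideals of norm $m$: the ideals $\gd\,\gp_1\gp_2$ and
$\gd\,\gp_1\ol\gp_2$, and their conjugates. The only generators of
$\gd\,\gp_1\gp_2$ in $R$ are $\pm\alpha$. This is true also for $n=3$, since
then $m$ is odd and $R=\Z+2\OO_K$. Among the four elements $\pm\alpha$,
$\pm\ol\alpha$, all are admissible in Cases $(A)$ and $(B)$, and two are
admissible in Case $(C)$. Therefore
\begin{equation}
\label{eqncc}
C(m)=\nu\,\varphi(x_0)+C'(m),\quad\mbox{with $\nu=4$ or $2$,}
\end{equation}
where $C'(m)$ is the contribution to \eqref{eqncoe} of the generators of
$\gd\,\gp_1\ol\gp_2$ and of their conjugates.

\subsection{Choosing the prime}

\begin{proof}[Proof of Proposition \ref{prono}]
It remains to choose $\gp_2$ in such a way that $C'(m)$ does not cancel the
first term in \eqref{eqncc}. Since $K\neq\Q(i)$, there are infinitely many
primes $p\equiv3$ mod $4$ that split in $K$.
\medskip

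{\it Case $(A)$.}
Let $G$ be the ray class group of $K$ modulo $M$. It surjects onto the class
group of $R$. The character $\chi_4\circ N$ is non-trivial on $G$, so that the
classes where it takes the value $-1$ generate $G$. Since $n$ is not idoneal,
one of them has an image of order larger than $2$ in the class group of $R$. We
choose $\gp_2$ in this class.

The integer $m$ is prime to the conductor of $R$, because $m$ is odd when $n$
is odd. If $\gd\,\gp_1\ol\gp_2$ had a generator in $R$, then $\gp_2$ and
$\ol\gp_2$ would have the same image in the class group of $R$, and this image
would have order at most $2$. Hence $C'(m)=0$.
\medskip

{\it Case $(B)$.}
Here $R=\OO_K$ and $(2)=\mathfrak q^2$. We write $M=2^eM'$ with $M'$ odd, and
we choose $\gamma_0\in R$ with $\gamma_0\equiv1$ mod $M'$ as follows.

$\star$ If $D$ is even, we require $\gamma_0\equiv1+\sqrt{-n}$ mod $2^e$.

$\star$ If $D$ is odd, we first change our condition on $Y_0$ at the prime $2$:
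we ask that $Y_0$ have the same $2$-adic valuation $j$ as $X_0$. Since $2$ is
ramified, Formulas \eqref{eqnalp} and \eqref{eqncc} remain valid. We then
require $\gamma_0\equiv2^{-j}\alpha_0$ mod $2^e$.

In both cases the elements of $\gamma_0+MR$ have two odd coordinates, and their
norm is congruent to $6$ mod $8$. Lemma \ref{lemapp} gives such an element
$\gamma$ with $(\gamma)=\mathfrak q\,\gp_2$, and one has $p_2\equiv3$ mod $4$.
This is our choice of $\gp_2$. The generators of $\gd\,\gp_1\ol\gp_2$ are
$\pm\alpha'$, where
$$
\alpha'=X'+Y'\sqrt{-n}:=\alpha\,\ol\gamma/\gamma .
$$

If $D$ is even, then $\alpha\equiv1$ mod $2R$ and
$\ol\gamma^2/2\equiv\sqrt{-n}$ mod $2R$. Since
$p_2\alpha'=\alpha\,\ol\gamma^2/2$, the integer $Y'$ is odd. None of the
elements $\pm\alpha'$, $\pm\ol{\alpha'}$ is admissible, and $C'(m)=0$.

If $D$ is odd, we use the congruence $\alpha'\equiv\alpha$ mod $M'$. As $D$
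divides $M'$, the four elements $\pm\alpha'$, $\pm\ol{\alpha'}$ are admissible.
Modulo $2^e$ one has $\alpha\equiv2^j\gamma$, and hence
$\gamma\alpha'=\alpha\ol\gamma\equiv\gamma\ol\alpha$. Multiplying by
$\ol\gamma$, we get $\alpha'\equiv\ol\alpha$ mod $2^{e-1}$. These two
congruences show that $X'\equiv X_0$ mod $M/2$. Therefore
$C'(m)=4\varphi(x_0)$ and $C(m)=8\varphi(x_0)$.
\medskip

{\it Case $(C)$.}
We start with a prime $\gp_3\nmid M$ of degree one whose norm is congruent to
$3$ mod $4$. If $\ol\gp_3/\gp_3$ is not principal, we choose $\gp_2=\gp_3$, and
$C'(m)=0$.

Otherwise, $\ol\gp_3/\gp_3=(t_0)$ with $t_0$ of norm $1$. We choose a prime of
degree one $\gp_2=\lambda\gp_3$, prime to $M$, with $\lambda\equiv1$ mod$^*$ $4$
and with $\lambda$ in a prescribed invertible class modulo $p_0$. One still has
$p_2\equiv3$ mod $4$. The generators of $\gd\,\gp_1\ol\gp_2$ are the elements
$u\alpha t$, where $u$ is a unit and $t=t_0\ol\lambda/\lambda$. By Hilbert's
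Theorem 90, we can give to $t$ any of the $p_0+1$ values of norm $1$ in the
field $\OO_K/p_0\OO_K=\mathbb F_{p_0}[\sqrt{-n}]$.

If $u\alpha t$ or its conjugate is admissible, then the second coordinate of
$u\alpha_0t$ in this field is $\pm Da$. Since $\alpha_0$ is non-zero in this
field, each pair of units $\pm u$ excludes at most $4$ values of $t$. There are
at most $3$ such pairs, and $p_0+1>12$. We can thus choose $\lambda$ so that
$C'(m)=0$.
\medskip

In all three cases $C(m)$ is a non-zero multiple of $\varphi(x_0)$.
\end{proof}

\subsection{Conclusion and perspective}

We have described the ring of theta constants in all weights $k\geq3$, and we
have seen in Section \ref{secexa} that this description fails for $k=2$. The
weight $5/2$ is not treated here. In that weight the space $V'$ of Lemma
\ref{lemort} has dimension $4$, and it may be anisotropic over $\Q_2$.

For $n$ not a square, let $d(n)$ be the smallest integer $d$ such that every
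$\theta_{a,b}(n\tau)$ is the quotient of an element of $T_{d+1}$ by an element
of $T_d$. Theorem \ref{thmquo} and Corollary \ref{corpol} give
$2\leq d(n)\leq5$. We do not know its exact value.

\end{document}
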